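\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage{amsfonts,amssymb,amsmath,dsfont,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\reals}{\mathds{R}}
\newcommand{\rationals}{\mathds{Q}}
\newcommand{\indic}{\mathds{1}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\sg}{\operatorname{SG}}
\newcommand{\sgkn}{\sg^{(k)}_n}
\newcommand{\tsg}{\widetilde{\sg}}
\newcommand{\tsgk}{\tsg{}^{(k)}}
\newcommand{\tD}{\tilde{D}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\tS}{\tilde{S}}

\begin{document}
\title{An elementary proof of the asymptotic expansion of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
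De Panafieu (2024) proved that the number of labeled $k$-regular graphs has a complete asymptotic expansion, whose $r$th coefficient is an explicit polynomial in $k$ divided by $k^r$. We give a short proof in which the Laplace method in dimension $k$ is replaced by inclusion-exclusion, comparison with a geometric series, and Stirling's formula. The proof expresses the $r$th coefficient as a finite sum over multigraphs with at most $3r$ vertices. We also recover de Panafieu's own formula for the coefficients.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Our graphs have vertex set $\{1, \ldots, n\}$ and contain neither loops nor multiple edges. A graph is \emph{$k$-regular} when each vertex has exactly $k$ neighbors, and $\sgkn$ denotes the number of such graphs. It vanishes for $nk$ odd. Throughout, $k \geq 2$ is fixed and $n$ tends to infinity with $nk$ even.

For a formal power series $\tF(z) = \sum_j c_j z^j$, the notation $f_n \approx a_n \tF(n^{-1})$ means that
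\[
    f_n = a_n \left( c_0 + c_1 n^{-1} + \cdots + c_{r-1} n^{-r+1} + \bigO(n^{-r}) \right)
\]
for every fixed $r$. The main theorem of \citet[Theorem~8]{dP24} is the expansion
\[
    \sgkn \approx
    \frac{(nk/e)^{nk/2}}{k!^n} \frac{e^{-(k^2-1)/4}}{\sqrt{2}} \tsgk(n^{-1}),
\]
where $k^r [z^r] \tsgk(z)$ is a polynomial in $k$ with rational coefficients, given by an explicit formula. The purpose of this paper is to give a simpler proof of it.

The proof has three steps. Inclusion-exclusion writes $\sgkn$ as a signed sum over multigraphs made only of loops and multiple edges. After normalization, a multigraph with $v$ vertices and $m$ edges contributes a rational function of $n$, of order $n^{v-m}$. Next, a crude bound shows that the sum can be expanded in powers of $n^{-1}$ term by term. Finally, once isolated loops and isolated double edges are set aside, only finitely many multigraphs have a given value of $m - v$. The components set aside produce the factor $e^{-(k^2-1)/4}$, and what remains is polynomial in $k$.

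Section~\ref{sec:regular} states these steps and the resulting expansion, Theorem~\ref{th:main}. Our formula for the coefficients is shorter than the original one. Section~\ref{sec:original} shows that the two agree, so every assertion of the original theorem is recovered; that section is not needed for Theorem~\ref{th:main}. The proofs are collected in Section~\ref{sec:proofs}.

\subsection{Related work}

The enumeration of regular graphs goes back to \citet{Re59}, who treated the cubic case in detail. The first term of the expansion for a general fixed $k$ is due to \citet{BC78} and \citet{Bo80}. \citet{Ge90} proved that, for each $k$, the sequence $\sgkn$ satisfies a linear recurrence with polynomial coefficients, and \citet{CM26} computed the corresponding differential equations up to $k = 7$. Exact Gaussian formulas in $k$ variables were found by \citet{CdP23} and by \citet{EH24}, who recovered the first term by a saddle-point calculation. \citet{IM25} obtained a complete expansion when $\min(k, n-k-1)$ is at least a positive power of $n$, a range that excludes fixed $k$.

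For fixed $k$, the only earlier proof of the complete expansion that we know is that of \citet{dP24}. It starts from the formula of \citet{CdP23} and turns it into an integral over $\reals^k$. One variable is then shifted in the complex plane, two saddle points are merged, and the tails are bounded in three separate regions. The Laplace method is applied last, and its output is rearranged to display the dependence on $k$. The proof of Theorem~\ref{th:main} uses none of these steps.

\paragraph{Which ideas are borrowed?}
Removing loops and double edges by inclusion-exclusion is the classical route to the first term \citep{Bo80}. \citet{dPR15} followed it for graphs with degree constraints, and suggested that complete expansions should be within reach. Sorting graphs by \emph{excess} (edges minus vertices) comes from \citet{Wr77} and \citet{JKLP93}. Closest to our argument are the \emph{patchworks} of loops and double edges used by \citet{dP16a,dP16b} to count connected graphs. He sorts them by excess and factors out isolated loops and double edges, and our Lemma~\ref{th:excess} is the same decomposition.

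\paragraph{Why is inclusion-exclusion enough?}
The obstacle pointed out by \citet{dP24} is that loops and multiple edges can overlap in many ways. We never have to classify these overlaps. The inclusion-exclusion weight is a product over vertices and pairs of vertices, so the sum of its absolute values over all multigraphs is also a product. This controls all overlaps at once (Lemma~\ref{th:weights}).

\subsection{Definitions and elementary properties}
\label{sec:def}

We set
\[
    N = nk, \qquad \lambda = \frac{k-1}{2}, \qquad (x)_d = x (x-1) \cdots (x-d+1),
\]
and note that $\lambda + \lambda^2 = (k^2-1)/4$. Sums and products written over $i < v$ or $i < m$ start at $i = 0$.

\paragraph{Double factorial.}
Stirling's formula \citep[see][]{FS09} is $n! \approx (n/e)^n \sqrt{2 \pi n}\, \tS(n^{-1})$, with
\[
    \tS(z) = \exp \bigg( \sum_{j \geq 1} \frac{\mathrm{B}_{2j}}{2j(2j-1)} z^{2j-1} \bigg),
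\]
where the $\mathrm{B}_{2j}$ are the Bernoulli numbers. For even $N$, it gives
\begin{equation}
\label{eq:stirling}
    (N-1)!! := \frac{N!}{2^{N/2} (N/2)!} \approx \sqrt{2}\, (N/e)^{N/2} \tD(N^{-1}),
    \qquad
    \tD(z) = \frac{\tS(z)}{\tS(2z)} = 1 - \frac{z}{12} + \frac{z^2}{288} + \cdots.
\end{equation}
The coefficients of $\tD(z)$ are rational.

\paragraph{Multigraphs.}
A multigraph $H$ is described by the number $h_{ii}$ of loops at each vertex $i$ and the number $h_{ij}$ of edges joining each pair $i < j$. We write $v(H)$ for its number of vertices, $m(H)$ for its number of edges, and $d_i$ for the degree of $i$, loops counting twice. Its \emph{excess} is $m(H) - v(H)$. Define
\[
    \mu(H) = \prod_i \alpha_{h_{ii}} \prod_{i<j} \beta_{h_{ij}},
    \qquad
    \alpha_h = [x^h] e^{-x/2},
    \qquad
    \beta_h = [x^h] (1+x) e^{-x} = (-1)^h \frac{1-h}{h!}.
\]
Since $\beta_1 = 0$, we have $\mu(H) = 0$ as soon as two distinct vertices are joined by exactly one edge.

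\paragraph{Defects.}
A \emph{defect} is a multigraph with no vertex of degree $0$ and with $h_{ij} \neq 1$ for all $i < j$. All its degrees are at least $2$, so its excess is nonnegative. Its \emph{weight} is
\[
    w(H) = \mu(H) \prod_i (k-1)_{d_i - 1} \in \rationals[k].
\]
Let $w_{v,m}$ be the total weight of the defects on $\{1, \ldots, v\}$ with $m$ edges, divided by $v!$. The empty defect gives $w_{0,0} = 1$.

\section{Regular graphs}
\label{sec:regular}

We start from an exact formula. For $0 \leq v \leq m$, define the rational function
\[
    R_{v,m}(z) = z^{m-v} \frac{\prod_{i<v} (1 - ikz)}{\prod_{i<m} (1 - (2i+1)z)}.
\]

\begin{proposition}
\label{th:exact}
For $N = nk$ even, we have
\[
    \sgkn = \frac{(N-1)!!}{k!^n} P_n,
    \qquad \text{where} \qquad
    P_n = \sum_{0 \leq v \leq m \leq N/2} w_{v,m} R_{v,m}(N^{-1}).
\]
\end{proposition}

In probabilistic terms, $P_n$ is the probability that the configuration model produces a simple graph.

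\subsection{Termwise expansion}
\label{sec:termwise}

We want to replace each $R_{v,m}$ by its Taylor series. The next two lemmas bound the two factors of the summand.

\begin{lemma}
\label{th:weights}
There is a constant $A$, depending only on $k$, such that for all $m \geq 1$ and $0 \leq v \leq m$,
\[
    |w_{v,m}| \leq A\, 7^{-m} m^{m-v}.
\]
\end{lemma}

\begin{lemma}
\label{th:remainder}
Let $m \geq 1$ and $0 \leq v \leq m$. Write $R_{v,m}(z) = \sum_j f_j z^j$ and $M = 6^m m^{v-m}$. For all $r \geq 0$ and all positive even $N = nk$, we have $|f_r| \leq M (2km)^r$ and
\[
    \bigg| \indic_{m \leq N/2}\, R_{v,m}(N^{-1}) - \sum_{j=0}^{r-1} f_j N^{-j} \bigg|
    \leq 2 M (2km)^r N^{-r}.
\]
\end{lemma}

When the bounds are multiplied, $m^{m-v}$ cancels with $m^{v-m}$ and the geometric factor $(6/7)^m$ remains. This is the only estimate we need.

\begin{proposition}
\label{th:termwise}
In the formal power series
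\[
    \tP(z) = \sum_{0 \leq v \leq m} w_{v,m} R_{v,m}(z),
\]
the sum defining each coefficient converges absolutely, and $P_n \approx \tP(N^{-1})$.
\end{proposition}

\subsection{Asymptotic expansion of regular graphs}
\label{sec:expansion}

It remains to reduce each coefficient to a finite sum. Call a defect \emph{reduced} if all its connected components have positive excess, and set
\[
    K_q(t) = \sum_H w(H) \frac{t^{v(H)}}{v(H)!},
\]
where $H$ runs over the reduced defects of excess $q$ on $\{1, \ldots, v\}$, for all $v \geq 0$. In particular, $K_0(t) = 1$.

\begin{lemma}
\label{th:excess}
A reduced defect of excess $q$ has at most $3q$ vertices, so $K_q(t) \in \rationals[k,t]$. Moreover,
\[
    \sum_{v \geq 0} w_{v,v+q}\, t^v = e^{-\lambda t - \lambda^2 t^2} K_q(t).
\]
\end{lemma}

\begin{theorem}
\label{th:main}
For $k \geq 2$ and $nk$ even, the number of $k$-regular graphs on $n$ vertices satisfies
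\[
    \sgkn \approx
    \frac{(nk/e)^{nk/2}}{k!^n} \frac{e^{-(k^2-1)/4}}{\sqrt{2}} \tsgk(n^{-1}),
\]
where, for every $r$, the coefficient $[z^r] \tsgk(z)$ is a polynomial in $k$ with rational coefficients, divided by $k^r$. Explicitly,
\begin{equation}
\label{eq:main}
    [z^r] \tsgk(z) = \frac{2}{k^r} \sum_{q=0}^r \big( \pi_{r,q}(\Delta) K_q \big)(1),
\end{equation}
where the operator $\Delta$ and the polynomials $\pi_{r,q}(v) \in \rationals[k,v]$ are defined by
\begin{align*}
    (\Delta f)(t) &= t f'(t) - (\lambda t + 2 \lambda^2 t^2) f(t),
\\
    \pi_{r,q}(v) &= [z^{r-q}]\, \tD(z)
    \exp \bigg( \sum_{j \geq 1} \frac{z^j}{j}
    \Big( \sum_{i < v+q} (2i+1)^j - k^j \sum_{i < v} i^j \Big) \bigg).
\end{align*}
\end{theorem}

\subsection{Computations}
\label{sec:computations}

Formula~\eqref{eq:main} gives $\tsgk(0) = 2$, and the next coefficient can be found by hand. Up to labeling, there are four reduced defects of excess $1$: two loops at one vertex, a loop attached to a double edge, two double edges sharing one vertex, and a triple edge. In this order, they contribute
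\[
    K_1(t) = \frac{(k-1)_3}{8} t + \frac{(k-1) (k-1)_3}{4} t^2 + \frac{(k-1)^2 (k-1)_3}{8} t^3 + \frac{(k-1)^2 (k-2)^2}{6} t^2.
\]
We have $\pi_{1,1}(v) = 1$ and $\pi_{1,0}(v) = (1 - k/2) v (v-1) + v - 1/12$. Applied to $K_0 = 1$ and evaluated at $t = 1$, the operators $\Delta$ and $\Delta (\Delta - 1)$ give $-\lambda k$ and $\lambda^2 (k^2 - 2)$. Hence
\[
    [z] \tsgk(z)
    = \frac{2}{k} \left( \Big( 1 - \frac{k}{2} \Big) \lambda^2 (k^2 - 2) - \lambda k - \frac{1}{12} + K_1(1) \right)
    = - \frac{k^4 - 2k^2 + 3k - 1}{6k}.
\]
For $k = 3$, a defect with a degree above $3$ has weight $0$. The only component of positive excess left is the triple edge, so $K_q(t) = (2t^2/3)^q / q!$. At $r = 2$, the terms $q = 0, 1, 2$ of \eqref{eq:main} give
\[
    [z^2] \tsg{}^{(3)}(z) = \frac{2}{9} \left( - \frac{95}{288} - \frac{7}{18} + \frac{2}{9} \right) = - \frac{143}{1296}.
\]
Both values match those listed by \citet{dP24}.

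\section{De Panafieu's formula for the coefficients}
\label{sec:original}

We now recall the formula of \citet[Theorem~8]{dP24}. Let
\[
    \phi(t) = \frac{t^2}{2} + t - \log(1+t),
    \qquad
    \psi(t) = \left( \phi(t) / t^2 \right)^{-1/2},
    \qquad
    T(x) = x \psi(T(x)),
\]
so that $T(x) = x + \cdots$ and $\phi(T(x)) = x^2$. With $U = 1 / (1 + T(s t_1))$ and $u = \pm k^{-1/2}$, define
\begin{align*}
    B_0 &= \sum_{\ell \geq 1} \sum_{a=0}^{\ell} \sum_{b \geq 0}
    (k)_{a+b+\ell} \frac{(us)^{a+b+\ell} \lambda^a}{a!\, b!} U^{3a+b+\ell}\,
    [x^{\ell-a}] \frac{\big( \sum_{j \geq 2} t_j x^{j-1} \big)^b}{\sqrt{1-x^2}},
\\
    C_1(u) &= \exp \left( (k-1) t_2 U^2 - \frac{\log(1 + B_0)}{s^2} + \lambda^2 U^4 + \frac{k^2-1}{4} \right).
\end{align*}
These are the series $B_0$ and $C_1$ of the original statement. We have only used $u^2 = 1/k$ and collected its coefficients $u_{p,q}$ into $\sum_p u_{p,q} (s t_1)^p = U^q$.

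Set $\sigma_1 = -1/(2k)$ and $\sigma_j = -1/j$ for $j \geq 2$. Let $\mG$ be the linear map on polynomials in $t_1, t_2, \ldots$ that, in each monomial, replaces $t_j^{2p}$ by $(2p-1)!!\, \sigma_j^p$ and odd powers of $t_j$ by $0$. It acts coefficientwise on series in other variables. The original statement writes $\mG$ as an exponential Hadamard product with $e^{\sum_j \sigma_j t_j^2/2}$, evaluated at $t_1 = t_2 = \cdots = 1$.

\begin{proposition}
\label{th:original}
The coefficients in Theorem~\ref{th:main} satisfy
\[
    [z^r] \tsgk(z) = (-1)^r\, \mG\, [s^{2r}] \left( C_1(-k^{-1/2}) + C_1(k^{-1/2}) \right) T'(s t_1),
\]
and the polynomial to which $\mG$ is applied involves only $t_1, \ldots, t_{2r+2}$.
\end{proposition}

\section{Proofs}
\label{sec:proofs}

\subsection{Proofs of Section~\ref{sec:regular}}

\begin{proof}[Proof of Proposition~\ref{th:exact}]
If $x_i$ marks the degree of vertex $i$, then $\sgkn = [x_1^k \cdots x_n^k] \prod_{i<j} (1 + x_i x_j)$. By the definition of $\mu$,
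\begin{equation}
\label{eq:sieve}
    e^{-(x_1 + \cdots + x_n)^2/2} \prod_{i<j} (1 + x_i x_j)
    = \prod_i e^{-x_i^2/2} \prod_{i<j} (1 + x_i x_j) e^{-x_i x_j}
    = \sum_H \mu(H)\, x_1^{d_1} \cdots x_n^{d_n},
\end{equation}
where $H$ runs over all multigraphs on $\{1, \ldots, n\}$. Multiply by $e^{(x_1 + \cdots + x_n)^2/2}$ and extract the coefficient of $x_1^k \cdots x_n^k$. A multigraph with more than $N/2$ edges contributes nothing. For one with $m \leq N/2$ edges, the multinomial theorem gives
\[
    [x_1^{k-d_1} \cdots x_n^{k-d_n}] \frac{(x_1 + \cdots + x_n)^{N-2m}}{2^{N/2-m} (N/2-m)!}
    = \frac{(N-2m-1)!!}{k!^n} \prod_i (k)_{d_i},
\]
both sides being $0$ if some $d_i$ exceeds $k$. When $\mu(H) \neq 0$, the vertices of positive degree carry a defect. There are $(n)_v / v!$ ways to choose $v$ such vertices, and $(k)_d = k (k-1)_{d-1}$ for $d \geq 1$. So, for all $n$ and $m$,
\begin{equation}
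\label{eq:grouping}
    \sum_{H \colon m(H) = m} \mu(H) \prod_i (k)_{d_i} = \sum_{v=0}^m k^v (n)_v\, w_{v,m}.
\end{equation}
The result follows because, for $m \leq N/2$,
\begin{equation}
\label{eq:R}
    k^v (n)_v \frac{(N-2m-1)!!}{(N-1)!!}
    = \frac{\prod_{i<v} (N - ik)}{\prod_{i<m} (N - 2i - 1)}
    = R_{v,m}(N^{-1}).
    \qedhere
\end{equation}
\end{proof}

\subsubsection{Proofs of Section~\ref{sec:termwise}}

\begin{proof}[Proof of Lemma~\ref{th:weights}]
For $y > 0$, we have $\sum_h |\alpha_h| y^h = e^{y/2}$ and, since $\beta_1 = 0$, also $\sum_h |\beta_h| y^h \leq 1 + y^2 e^y$. Summing over all multigraphs on $\{1, \ldots, v\}$,
\[
    \sum_H |\mu(H)|\, y^{m(H)}
    \leq e^{vy/2} (1 + y^2 e^y)^{\binom{v}{2}}
    \leq \exp \left( vy + (vy)^2 e^y \right).
\]
Take $y = 20 k^2 / m$. Then $y$ and $vy$ are at most $20 k^2$, so the right-hand side is at most a constant $A$ depending only on $k$. A defect with $m$ edges has $|w(H)| \leq k^{2m} |\mu(H)|$, hence
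\[
    v!\, |w_{v,m}| \leq A\, k^{2m} y^{-m} = A\, (m/20)^m.
\]
We conclude with $m^v / v! \leq e^m$ and $e/20 < 1/7$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:remainder}]
Let $\rho = 1/(2km)$. For $i < m$, both $ik\rho$ and $(2i+1)\rho$ are at most $1/2$, so
\begin{equation}
\label{eq:majorant}
    \sum_{j \geq 0} |f_j| \rho^j
    \leq \rho^{m-v} \frac{\prod_{i<v} (1 + ik\rho)}{\prod_{i<m} (1 - (2i+1)\rho)}
    \leq m^{v-m}\, 3^m \leq M.
\end{equation}
In particular, $|f_r| \leq M \rho^{-r}$.

Suppose $N\rho \geq 1$. Then $m \leq N/2$, and the difference to be bounded is the tail $\sum_{j \geq r} f_j N^{-j}$. By \eqref{eq:majorant}, its absolute value is at most $M (N\rho)^{-r}$.

Suppose $N\rho < 1$. Then \eqref{eq:majorant} gives $\sum_{j=0}^{r-1} |f_j| N^{-j} \leq M (N\rho)^{-r}$, and it suffices to show that $|R_{v,m}(N^{-1})| \leq M$ when $m \leq N/2$. In the middle expression of \eqref{eq:R}, the numerator $k^v (n)_v$ lies between $0$ and $N^v$. Since $N - 2i - 1 \geq N/2 - i$ for $i < m$, the denominator is at least
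\[
    m! \binom{N/2}{m} \geq \Big( \frac{m}{e} \Big)^m \Big( \frac{N}{2m} \Big)^m \geq \Big( \frac{N}{6} \Big)^m.
\]
Thus $|R_{v,m}(N^{-1})| \leq 6^m N^{v-m} \leq M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:termwise}]
The term $m = 0$ equals $1$ in both $P_n$ and $\tP(z)$. For $m \geq 1$, multiply the bounds of Lemmas~\ref{th:weights} and~\ref{th:remainder}, then sum over $v$ and $m$. With
\[
    A_r = A \sum_{m \geq 1} (m+1) (6/7)^m (2km)^r < +\infty,
\]
the first bound of Lemma~\ref{th:remainder} shows that the absolute values of the terms of $[z^r] \tP(z)$ sum to at most $1 + A_r$. The second gives, for every $r \geq 1$,
\[
    \bigg| P_n - \sum_{j=0}^{r-1} N^{-j} [z^j] \tP(z) \bigg| \leq 2 A_r N^{-r}.
    \qedhere
\]
\end{proof}

\subsubsection{Proofs of Section~\ref{sec:expansion}}

\begin{proof}[Proof of Lemma~\ref{th:excess}]
A connected defect on $v$ vertices contains a spanning tree with all edges doubled, so its excess $q$ is at least $2(v-1) - v = v - 2$. If $q \geq 1$, then $v \leq q + 2 \leq 3q$. Adding over components, a reduced defect of excess $q$ has at most $3q$ vertices and $4q$ edges, so $K_q(t)$ is a finite sum.

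In a connected defect of excess $0$, all degrees equal $2$. It is therefore a single loop, of weight $-\lambda$ on one vertex, or a double edge, of weight $-2\lambda^2$ on two vertices. Every defect splits uniquely into a set of such components and a reduced defect of the same excess, and weights are multiplicative over components. By the exponential formula, the sets of loops and double edges have exponential generating function $e^{-\lambda t - \lambda^2 t^2}$, which gives the stated product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Propositions~\ref{th:exact} and~\ref{th:termwise}, together with \eqref{eq:stirling}, give the expansion, with
\begin{equation}
\label{eq:series}
    \tsgk(kz) = 2 e^{\lambda + \lambda^2} \tD(z) \tP(z).
\end{equation}
Taking the logarithm of the products in $R_{v,v+q}$ shows that $[z^r] \tD(z) R_{v,v+q}(z)$ equals $\pi_{r,q}(v)$ for $q \leq r$, and $0$ for $q > r$. Sums of powers of consecutive integers are polynomials in the upper limit with rational coefficients, so $\pi_{r,q}(v)$ does belong to $\rationals[k,v]$. By absolute convergence,
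\[
    k^r [z^r] \tsgk(z) = 2 e^{\lambda + \lambda^2} \sum_{q=0}^r \sum_{v \geq 0} \pi_{r,q}(v)\, w_{v,v+q}.
\]
The operator $t \frac{d}{dt}$ multiplies $t^v$ by $v$. The inner sum is therefore obtained by applying $\pi_{r,q}(t \frac{d}{dt})$ to the entire function of Lemma~\ref{th:excess} and setting $t = 1$. Since
\[
    t \frac{d}{dt} \left( e^{-\lambda t - \lambda^2 t^2} f(t) \right) = e^{-\lambda t - \lambda^2 t^2} (\Delta f)(t),
\]
this sum equals $e^{-\lambda - \lambda^2} (\pi_{r,q}(\Delta) K_q)(1)$, which proves \eqref{eq:main}. As $\Delta$ maps $\rationals[k,t]$ to itself, the sum in \eqref{eq:main} belongs to $\rationals[k]$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:original}}

Write $\mG = \mG_1 \mG_2$, where $\mG_1$ acts on $t_1$ and $\mG_2$ on $t_2, t_3, \ldots$. For formal variables $c, c_2, c_3, \ldots$ and any polynomial $f$, we have
\begin{equation}
\label{eq:rules}
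    \mG_2\, e^{\sum_{j \geq 2} c_j t_j} = e^{- \sum_{j \geq 2} c_j^2/(2j)},
    \qquad
    \mG_2 \left( e^{2 c t_2 + c^2} f(t_2 + c) \right) = \mG_2 f(t_2).
\end{equation}
The first identity restates the definition of $\mG_2$. It gives the second for $f(t_2) = e^{b t_2}$, and extracting coefficients in $b$ gives it for all polynomials.

We also use Watson's lemma in the following form \citep[Chapter~4]{dB58}. If $g$ is analytic on $\reals$ and $g(x) e^{-N x^2}$ is integrable for some $N$, then as $N$ tends to infinity,
\begin{equation}
\label{eq:watson}
    \sqrt{\frac{N}{\pi}} \int_{\reals} g(x) e^{-N x^2} dx
    \approx \sum_{p \geq 0} \frac{(2p-1)!!}{(2N)^p} [x^{2p}] g(x).
\end{equation}
The first step below is a formal version of the Gaussian identity behind the formulas of \citet{CdP23} and \citet{EH24}.

\begin{proof}[Proof of Proposition~\ref{th:original}]
Fix $u = \pm k^{-1/2}$ and set $z = -s^2/k$. We show that $\mG \big( C_1(u) T'(s t_1) \big)$ is half of the series \eqref{eq:series}. The map $\mG_2$ will produce the numerator of $R_{v,m}(z)$, and $\mG_1$ its denominator.

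\medskip\noindent\textbf{A generating function for the weights.}
Let
\[
    F(x) = \frac{e^{\sum_{j \geq 2} t_j x^j}}{\sqrt{1-x^2}},
    \qquad
    Q(y, t_2) = \sum_{d \geq 0} (k)_d\, y^d\, [x^d] F(x) = 1 + k(k-1) \Big( t_2 + \frac{1}{2} \Big) y^2 + \cdots,
\]
the dependence on $t_3, t_4, \ldots$ being implicit. We have $\sum_{j \geq 1} (x_1^j + \cdots + x_n^j)^2 / j = - \sum_{a,b} \log(1 - x_a x_b)$, so the first rule of \eqref{eq:rules} yields
\[
    \mG_2 \prod_{i=1}^n F(x_i) = e^{(x_1 + \cdots + x_n)^2/2} \prod_{i<j} (1 - x_i x_j).
\]
This is the series \eqref{eq:sieve} with an extra sign $(-1)^{m(H)}$. Replace each $x_i^d$ by $(k)_d\, y^d$ and apply \eqref{eq:grouping} to obtain
\begin{equation}
\label{eq:Qn}
    \mG_2\, Q(y, t_2)^n = \sum_{0 \leq v \leq m} w_{v,m}\, k^v (n)_v\, (-y^2)^m.
\end{equation}
On both sides, the coefficient of each power of $y$ is a polynomial in $n$, so \eqref{eq:Qn} holds for an indeterminate $n$.

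\medskip\noindent\textbf{Action of $\mG_2$.}
For the moment, treat $U$ as an independent variable. Then $1 + B_0 = Q(usU, t_2 + \lambda U^2)$. To see this, expand $e^{\lambda U^2 x^2}$ with index $a$ and $\exp ( x \sum_{j \geq 2} t_j x^{j-1} )$ with index $b$ in the definition of $Q$, and put $\ell = d - a - b$. A nonzero term requires $\ell \geq a + b$, so $\ell = 0$ gives only the constant $1$. Thus, with $c = \lambda U^2$,
\[
    C_1(u) = e^{\lambda + \lambda^2}\, e^{2 c t_2 + c^2}\, Q(usU, t_2 + c)^{-1/s^2},
\]
a power series in $U$ with polynomial coefficients. Apply the second rule of \eqref{eq:rules}, then \eqref{eq:Qn} with $n = -1/s^2$ and $y = usU$. Since $kn = 1/z$ and $-y^2 = z U^2$, we get
\begin{equation}
\label{eq:G2}
    \mG_2\, C_1(u) = e^{\lambda + \lambda^2} \sum_{m \geq 0} U^{2m} \sum_{v=0}^m w_{v,m}\, z^{m-v} \prod_{i<v} (1 - ikz).
\end{equation}
At $s = 0$, the exponent defining $C_1(u)$ is $\lambda (1 - U^2) + \lambda^2 (1 - U^4)$. The coefficient $[s^j] C_1(u)$ is the exponential of this quantity times a polynomial in $U, t_2, \ldots, t_{j+2}$, which proves the last assertion of the proposition. It also shows that the coefficient of $s^j$ in \eqref{eq:G2} is an entire function of $U$. Its power series may therefore be re-expanded term by term around $U = 1$, and \eqref{eq:G2} remains valid, coefficientwise in $s$, for $U = 1/(1 + T(s t_1))$.

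\medskip\noindent\textbf{Action of $\mG_1$.}
The function $\phi$ is strictly convex on $(-1, +\infty)$ and tends to $+\infty$ at both ends. Hence $T$ extends to an increasing analytic bijection from $\reals$ to $(-1, +\infty)$ with $\phi(T(x)) = x^2$. Fix $m$ and let $g(x) = T'(x) (1 + T(x))^{-2m}$. For even $N > 2m$, the substitution $y = \sqrt{N} (1 + T(x))$ gives
\[
    (N-2m-1)!!
    = \sqrt{\frac{2}{\pi}} \int_0^{+\infty} y^{N-2m} e^{-y^2/2} dy
    = \frac{\sqrt{2}\, (N/e)^{N/2}}{N^m} \sqrt{\frac{N}{\pi}} \int_{\reals} g(x) e^{-N x^2} dx.
\]
The left-hand side equals $(N-1)!! / \prod_{i<m} (N - 2i - 1)$. Expand it by \eqref{eq:stirling} and the right-hand side by \eqref{eq:watson}. Asymptotic expansions are unique, and $\mG_1 (s t_1)^{2p} = (2p-1)!!\, (z/2)^p$, so
\begin{equation}
\label{eq:G1}
    \mG_1 \left( U^{2m} T'(s t_1) \right) = \mG_1\, g(s t_1) = \frac{\tD(z)}{\prod_{i<m} (1 - (2i+1)z)}.
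\end{equation}

Combining \eqref{eq:G2}, \eqref{eq:G1} and \eqref{eq:series}, we obtain
\[
    \mG \big( C_1(u) T'(s t_1) \big) = e^{\lambda + \lambda^2} \tD(z) \tP(z) = \frac{1}{2} \tsgk(-s^2).
\]
It remains to add the identities for the two values of $u$ and to extract the coefficient of $s^{2r}$.
\end{proof}

\section{Conclusion}

The inclusion-exclusion that gives the first term of the asymptotics of regular graphs also gives all the others. The order of a defect's contribution is its excess, and the $r$th coefficient is determined by the finitely many reduced defects of excess at most $r$. \citet{dP24} asked for simpler expressions and a combinatorial interpretation of the coefficients. Formula~\eqref{eq:main} provides one in the form of a signed count; we do not know an interpretation free of cancellations. His expansion for connected regular graphs is deduced from the statement of the theorem alone, so that deduction applies unchanged after the present proof.

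\end{document}
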